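\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{definition}[assumption]{Definition}
\newtheorem{proposition}[assumption]{Proposition}
\newtheorem{lemma}[assumption]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\widetilde\Omega}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Existence for parabolic equations in time dependent domains\\ by extension of the time derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Calvo, Novaga and Orlandi for nonlinear parabolic equations in domains that may jump in time. The time derivative is skew on test functions, and any maximal monotone extension of it yields a weak solution. Neither the domain nor the equation is approximated.
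\end{abstract}

\noindent{\bf Keywords:} Noncylindrical domains, Quasilinear parabolic equations, Maximal monotone extensions.

\noindent{\bf AMS subject classification:} 35K55, 35K20, 47H05.

\tableofcontents

\section{Introduction}

Diffusion in a growing tissue, or in a vessel with moving walls, leads to a parabolic equation on a region of spacetime that is not a cylinder; see \cite{KK} for a survey of such models. The unknown then belongs to a different function space at each instant, and the usual theory of evolution equations does not apply directly.

The available existence results can be grouped by method. Linear problems were studied by Lions \cite{Lions57}, and later by minimizing movements \cite{GS}. Penalization and elliptic regularization are classical tools \cite{LionsBook}; for the latter in moving domains see also \cite{KC}. Paronetto \cite{Paronetto} treated monotone operators when the sections of the domain are regular deformations of one another. Calvo, Novaga and Orlandi \cite{CNO} allowed any Lipschitz domain of spacetime, so that the sections may jump and change topology. They solve the equation in thin cylinders, glue the solutions, and let the height of the cylinders tend to zero. Time slicing is also used in \cite{BDSS,SSSS} to obtain variational solutions of systems with a convex potential, in domains whose boundary has measure zero.

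\smallskip

In this paper we give a direct proof of the main theorem of \cite{CNO}. In a cylinder, one can solve a monotone parabolic equation by showing that $\partial_t$ is a maximal monotone operator and applying Browder's surjectivity theorem \cite{Browder,LionsBook}. In a moving domain the proof of maximality calls for an integration by parts formula, and the known formulas restrict the motion of the sections \cite{Paronetto,BDSS,SSSS}. Our observation is that existence does not require one to identify the maximal operator. We define $\partial_t$ on test functions only, add a boundary term that makes it skew, and take \emph{any} maximal monotone extension. Skewness forces the extension to satisfy the weak formulation, initial conditions included (Lemma \ref{lem:ext}). Browder's theorem then solves the equation with frozen coefficients, and a fixed point restores their dependence on the unknown.

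Slicing, penalization and regularization all require one to construct approximate solutions and to identify the weak limit of their nonlinear fluxes. In \cite{CNO} this takes a maximum principle, convergence of the sliced domains, a local energy inequality obtained by averaging in time, and the Minty--Browder argument, after which the lateral condition has to be recovered. None of these steps occurs here. Apart from standard facts on Sobolev spaces we use two textbook results, Browder's theorem and Kakutani's fixed point theorem in Banach spaces. Neither involves a time variable or a domain, and they take the place of the parabolic existence theory that \cite{CNO} invokes on each slice.

Several ingredients are borrowed. Maximal dissipative extensions of linear operators go back to Phillips \cite{Phillips}. Proposition \ref{prop:model} is a nonlinear counterpart of what Lions' projection lemma gives for linear equations; see \cite{ACE} for that lemma and its relation to dissipative operators and boundary conditions in time. Freezing the coefficients is a standard device, and Lemma \ref{lem:compact} is a local form of the Aubin--Lions lemma \cite{Simon}, which is also used locally in \cite{CNO}. We are not aware of an earlier use of an arbitrary maximal monotone extension of $\partial_t$ for this problem.

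\paragraph{Scope and possible extensions.}
The proof needs fewer hypotheses than \cite{CNO}, and its core, Section \ref{sec:model}, is valid in every bounded open set. It uses no truncations, so it also applies to monotone systems. On the other hand it is not constructive, and it does not give the $L^\infty$ bound that is a by-product of slicing. The separate uniqueness theorem of \cite{CNO}, which requires a further condition on the domain, is not reproved here.

\section{Standing assumptions and main result}

Let $1<p<\infty$ and $p'=p/(p-1)$. The operators $\nabla$ and $\dv$ act on $x\in\R^d$ only. The problem is
\begin{equation}\label{eq:problem}
\left\{
\begin{array}{ll}
u_t=\dv A(t,x,u,\nabla u) & \text{in }\Om,\\[3pt]
u(0)=u_0 & \text{in }\Omega(0),\\[3pt]
u=\psi & \text{on }\partial_l\Om\cup\partial_{-1}\Om.
\end{array}
\right.
\end{equation}
If $(\nu_t,\nu_x)$ is the outer unit normal of $\Om$, then $\partial_l\Om$ is the part of $\partial\Om$ where $|\nu_t|<1$, and $\partial_{-1}\Om$ is the part where $t>0$ and $\nu_t=-1$.

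\begin{assumption}\label{ass:domain}
$\Om\subset(0,T)\times\R^d$ is open, bounded and Lipschitz, that is, locally the epigraph of a Lipschitz function in suitable orthogonal coordinates. As $t\to0+$, the sections $\Omega(t)=\{x:(t,x)\in\Om\}$ have as Hausdorff limit an open Lipschitz set $\Omega(0)$.
\end{assumption}

We fix an open set $Q_0\subset\R^d$ with $\bigcup_t\Omega(t)\subset\subset Q_0$ and write $Q_T=(0,T)\times Q_0$.

\begin{assumption}\label{ass:flux}
$A:Q_T\times\R\times\R^d\to\R^d$ is a Carath\'eodory map. There are $c,\alpha>0$, $b\in L^{p'}(Q_T)$ and $m\in L^1(Q_T)$ such that, for a.e.\ $(t,x)$ and all $z,\xi,\xi^*$,
\begin{gather}
|A(t,x,z,\xi)|\le c|\xi|^{p-1}+b(t,x),\label{eq:growth}\\
A(t,x,z,\xi)\cdot\xi\ge\alpha|\xi|^p-m(t,x),\label{eq:coercive}\\
\big(A(t,x,z,\xi)-A(t,x,z,\xi^*)\big)\cdot(\xi-\xi^*)\ge0.\label{eq:monotone}
\end{gather}
\end{assumption}

\begin{assumption}\label{ass:data}
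$u_0\in L^2(\Omega(0))$, and
\[
\psi\in C(Q_T)\cap L^p(0,T;W^{1,p}_0(Q_0)),\qquad \psi_t\in L^{p'}(0,T;W^{-1,p'}(Q_0)).
\]
\end{assumption}

Let $\V$ be the closure of $C^1_c(\Om)$ for the norm $\|v\|_\V=\|\nabla v\|_{L^p(\Om)}$. It is isometric to a closed subspace of $L^p(\Om)^d$, hence reflexive, and it embeds in $L^p(\Om)$ by Poincar\'e's inequality in $x$. We extend its elements by zero outside $\Om$. From now on we omit the arguments $(t,x)$ of the flux. The notion of solution is that of \cite[Definition 2.6]{CNO}.

\begin{definition}\label{def:solution}
A function $u\in L^1(\Om)$ is a weak solution of \eqref{eq:problem} if:
\begin{enumerate}
\item $u-\psi\in\V$ and $A(u,\nabla u)\in L^{p'}(\Om)^d$;
\item $u_t\in\V^*$;
\item $u(0)=u_0$ a.e.\ in $\Omega(0)$, and $u=\psi$ a.e.\ on each relatively open subset of $\partial\Om$ contained in $\partial_{-1}\Om$;
\item for every $\phi\in C_c^\infty\big(\Om\cup(\{0\}\times\Omega(0))\big)$,
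\begin{equation}\label{eq:weak}
\int_{\Om}\big(A(u,\nabla u)\cdot\nabla\phi-u\phi_t\big)\,dxdt=\int_{\Omega(0)}u_0\,\phi(0)\,dx.
\end{equation}
\end{enumerate}
\end{definition}

The values of $u$ in item 3 are traces in time (see Lemma \ref{lem:trace}). We shall see that they are attained strongly in $L^2_{\rm loc}$.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:domain}--\ref{ass:data}, problem \eqref{eq:problem} has a weak solution.
\end{theorem}

This contains \cite[Theorem 2.7]{CNO}. There it is assumed in addition that $u_0$ is bounded, that $\psi_t\in L^1(Q_T)$, that $A(t,x,z,0)=0$, and that $A$ has a modulus of continuity in $(t,x)$ and satisfies a Lipschitz condition in $z$.

\section{Construction of solutions to a model problem}\label{sec:model}

In this section $\Om$ is any bounded open subset of $\R\times\R^d$. Its \emph{flat bottom} $\Sigma$ is the set of points $(t_0,x_0)$ such that, for some $r>0$,
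\begin{equation}\label{eq:bottom}
\Om\cap\big((t_0-r,t_0+r)\times B_r(x_0)\big)=(t_0,t_0+r)\times B_r(x_0).
\end{equation}
It is a countable union of horizontal discs, which we equip with the measure $dx$. Our test functions are $\T=C_c^\infty(\Om\cup\Sigma)$; they are smooth up to $\Sigma$ and need not vanish there. We have
\begin{equation}\label{eq:test}
\T\subset\V\qquad\text{and}\qquad\int_{\Om}\phi_t\,dxdt=-\int_\Sigma\phi\,dx\quad\text{for all }\phi\in\T.
\end{equation}
Indeed, by a partition of unity we may suppose that $\phi$ is supported in $\Om$, where both claims are clear, or in a set $[t_0,t_0+r)\times B_r(x_0)$ as in \eqref{eq:bottom}. In that case the identity follows by integrating in $t$. The inclusion follows by cutting off in time near $t_0$, since the norm of $\V$ contains no time derivative.

\begin{proposition}\label{prop:model}
Let $a:\Om\times\R\times\R^d\to\R^d$ be a Carath\'eodory map satisfying \eqref{eq:growth}--\eqref{eq:monotone} on $\Om$, and let $g\in L^2(\Sigma)$. Then there is $v\in\V$ such that
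\begin{equation}\label{eq:model}
\int_{\Om}\big(a(v,\nabla v)\cdot\nabla\phi-v\phi_t\big)\,dxdt=\int_\Sigma g\phi\,dx\qquad\text{for all }\phi\in\T.
\end{equation}
\end{proposition}

\subsection{Extension of the time derivative}

We work in the reflexive space $X=\V\times L^2(\Sigma)$. The second component is auxiliary and will cancel from the equation. Recall that a set $M\subset X\times X^*$ is monotone if $\langle U^*-V^*,U-V\rangle\ge0$ for all $(U,U^*),(V,V^*)\in M$, and maximal monotone if moreover no monotone set contains it properly.

For $\phi\in\T$ we put $\hat\phi=(\phi,\phi|_\Sigma)\in X$ and define $L\phi\in X^*$ by
\[
\langle L\phi,(v,h)\rangle=\int_{\Om}\phi_t\,v\,dxdt+\frac12\int_\Sigma\phi\,h\,dx.
\]

\begin{lemma}\label{lem:ext}
There is a maximal monotone set $M\subset X\times X^*$ containing $(0,0)$ such that every $(U,U^*)\in M$ satisfies
\begin{equation}\label{eq:ext}
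\langle U^*,U\rangle\ge0\qquad\text{and}\qquad\langle U^*,\hat\phi\rangle=-\langle L\phi,U\rangle\quad\text{for all }\phi\in\T.
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{eq:test} to $\phi^2$ gives $\langle L\phi,\hat\phi\rangle=0$. Hence the linear space $\{(\hat\phi,L\phi):\phi\in\T\}$ is monotone, and by Zorn's lemma it lies in a maximal monotone set $M$. For $(U,U^*)\in M$, $\phi\in\T$ and $\lambda\in\R$,
\[
0\le\langle U^*-\lambda L\phi,\,U-\lambda\hat\phi\rangle
=\langle U^*,U\rangle-\lambda\big(\langle U^*,\hat\phi\rangle+\langle L\phi,U\rangle\big).
\]
Since $\lambda$ is arbitrary, \eqref{eq:ext} follows.
\end{proof}

We fix one such $M$.

\subsection{Study of the problem with frozen coefficients}

We use the following theorem of Browder \cite{Browder}; see also \cite{Rockafellar} or \cite[Chapter 2]{Barbu}.

\begin{theorem}\label{thm:browder}
Let $X$ be a real reflexive Banach space and let $M\subset X\times X^*$ be maximal monotone, with $(0,0)\in M$. Let $B:X\to X^*$ be monotone, continuous and bounded on bounded sets, with $\langle BU,U\rangle/\|U\|\to\infty$ as $\|U\|\to\infty$. Then the set $\{(V,V^*+BV):(V,V^*)\in M\}$ is maximal monotone, and there is $U\in X$ with $(U,-BU)\in M$.
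\end{theorem}

For $w\in L^1(\Om)$ we define $B_w:X\to X^*$ by
\[
\langle B_w(v,h),(\eta,k)\rangle=\int_{\Om}a(w,\nabla v)\cdot\nabla\eta\,dxdt+\int_\Sigma\Big(\frac h2-g\Big)k\,dx.
\]
This operator is monotone by \eqref{eq:monotone}. It is continuous and bounded on bounded sets by \eqref{eq:growth} and the Carath\'eodory property. For $U=(v,h)$, \eqref{eq:coercive} gives
\begin{equation}\label{eq:Bcoercive}
\langle B_wU,U\rangle\ge\alpha\|v\|_\V^p+\tfrac14\|h\|_{L^2(\Sigma)}^2-\|m\|_{L^1(\Om)}-\|g\|_{L^2(\Sigma)}^2.
\end{equation}
So Theorem \ref{thm:browder} applies to $M$ and $B_w$. We set
\[
Z(w)=\{U\in X:(U,-B_wU)\in M\},\qquad S(w)=\{v:(v,h)\in Z(w)\text{ for some }h\}.
\]

\begin{lemma}\label{lem:frozen}
The sets $S(w)$ are nonempty and convex, and the graph of $S$ is closed in $L^1(\Om)\times L^1(\Om)$. There is $R>0$, independent of $w$, such that every $v\in S(w)$ satisfies $\|v\|_\V\le R$, $\|a(w,\nabla v)\|_{L^{p'}(\Om)}\le R$ and
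\begin{equation}\label{eq:frozen}
\int_{\Om}\big(a(w,\nabla v)\cdot\nabla\phi-v\phi_t\big)\,dxdt=\int_\Sigma g\phi\,dx\qquad\text{for all }\phi\in\T.
\end{equation}
\end{lemma}

\begin{proof}
Let $U=(v,h)\in Z(w)$ and use \eqref{eq:ext} with $U^*=-B_wU$. The inequality reads $\langle B_wU,U\rangle\le0$. By \eqref{eq:Bcoercive} it bounds $U$ in $X$ independently of $w$, and then \eqref{eq:growth} bounds the flux. The identity reads $\langle B_wU,\hat\phi\rangle=\langle L\phi,U\rangle$. The term $\frac12\int_\Sigma h\phi$ appears on both sides, and what remains is \eqref{eq:frozen}.

By Theorem \ref{thm:browder}, $Z(w)$ is nonempty. By the maximality asserted there, $U\in Z(w)$ if and only if
\begin{equation}\label{eq:minty}
\langle V^*+B_wV,\,V-U\rangle\ge0\qquad\text{for all }(V,V^*)\in M.
\end{equation}
These conditions are affine in $U$, so $Z(w)$ and $S(w)$ are convex.

Finally let $(v_n,h_n)\in Z(w_n)$, with $w_n\to w$ and $v_n\to v$ in $L^1(\Om)$. Along a subsequence, $w_n\to w$ a.e.\ and $(v_n,h_n)\rightharpoonup(v,h)$ in $X$ for some $h$. For each fixed $V\in X$, \eqref{eq:growth} and dominated convergence give $B_{w_n}V\to B_wV$ strongly in $X^*$. Thus \eqref{eq:minty} passes to the limit, and $v\in S(w)$.
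\end{proof}

\subsection{Compactness and fixed point}

For a function $f(t,x)$ we write $f^\eps=\rho_\eps*f$, where $\rho_\eps$ is a standard mollifier in the variable $x$ alone, supported in $B_\eps(0)$.

\begin{lemma}\label{lem:compact}
Let $K$ be the set of all $v\in\V$ such that $\|v\|_\V\le R$ and $v_t=\dv F$ in $\mathcal D'(\Om)$ for some $F$ with $\|F\|_{L^{p'}(\Om)}\le R$. Then $K$ is convex and relatively compact in $L^1(\Om)$.
\end{lemma}

\begin{proof}
Convexity is clear. Let $C\subset\subset\Om$ be an open cube. For fixed small $\eps$ we have $\partial_tv^\eps=\sum_i(\partial_i\rho_\eps)*F_i$ in $C$. Hence $\{v^\eps:v\in K\}$ is bounded in $W^{1,1}(C)$, and relatively compact in $L^1(C)$ by Rellich's theorem. Since $\|v-v^\eps\|_{L^p}\le\eps R$ for all $v\in K$, the set $K$ is totally bounded in $L^1(C)$. Finitely many such cubes cover $\Om$ up to a set $N$ of arbitrarily small measure, and $\|v\|_{L^1(N)}\le|N|^{1/p'}\|v\|_{L^p}$ is uniformly small on $K$.
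\end{proof}

The next result is Kakutani's theorem in Banach spaces, due to Bohnenblust and Karlin \cite{BK}.

\begin{theorem}\label{thm:kakutani}
Let $Y$ be a nonempty compact convex subset of a Banach space. If $S$ assigns to each $w\in Y$ a nonempty convex set $S(w)\subset Y$ and has closed graph, then $v\in S(v)$ for some $v\in Y$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:model}]
By Lemma \ref{lem:frozen}, $S(w)\subset K$ for every $w\in L^1(\Om)$. By Lemmas \ref{lem:frozen} and \ref{lem:compact}, Theorem \ref{thm:kakutani} applies to the closure $Y$ of $K$ in $L^1(\Om)$. For a fixed point $v\in S(v)$, identity \eqref{eq:frozen} is \eqref{eq:model}.
\end{proof}

\section{Existence of solutions}

It remains to subtract $\psi$ and to read the conditions of Definition \ref{def:solution} from \eqref{eq:model}. Assumptions \ref{ass:domain}--\ref{ass:data} are now in force.

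\subsection{Traces on the bottom of the domain}

The Lipschitz regularity of $\Om$ is used only in the following lemma.

\begin{lemma}\label{lem:flat}
$\Sigma$ contains $\{0\}\times\Omega(0)$ and each relatively open subset of $\partial\Om$ contained in $\partial_{-1}\Om$.
\end{lemma}

\begin{proof}
Points of $\Omega(0)$ are limits of points of $\Omega(t)$ as $t\to0+$, so $\{0\}\times\Omega(0)\subset\partial\Om$. Let $P$ belong to one of the sets in the statement, and write $\Om$ near $P$ as the epigraph of a Lipschitz function $f$. In the first case the graph of $f$ contains a horizontal $d$-dimensional disc centred at $P$. The projection of this disc to the domain of $f$ is affine and injective, hence open, so the graph coincides with the disc near $P$. In the second case the normal equals $(-1,0)$ near $P$, so $\nabla f$ is constant and the graph is again horizontal. Thus near $P$ the set $\Om$ is one side of a horizontal hyperplane. It is the upper side, because $t>0$ in $\Om$ in the first case and $\nu_t=-1$ in the second.
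\end{proof}

The next lemma is a standard fact about cylinders. We include a proof that covers all $p>1$.

\begin{lemma}\label{lem:trace}
Let $I=(t_0,t_1)$ and let $D\subset\R^d$ be open. Suppose that $v\in L^p(I;W^{1,p}(D))$ and $v_t=\dv F$ with $F\in L^{p'}(I\times D)^d$. Then $v$ has a representative in $C(\bar I;L^1_{\rm loc}(D))$, and
\begin{equation}\label{eq:green}
\int_{I\times D}(F\cdot\nabla\phi-v\phi_t)\,dxdt=\int_Dv(t_0)\phi(t_0)\,dx\qquad\text{for all }\phi\in C_c^\infty([t_0,t_1)\times D).
\end{equation}
If $v(s)\in L^2_{\rm loc}(D)$ for one $s\in\bar I$, then $v\in C(\bar I;L^2_{\rm loc}(D))$.
\end{lemma}

\begin{proof}
Fix $0\le\zeta\in C_c^\infty(D)$. For small $\eps$ we have $\partial_tv^\eps=\dv F^\eps$ near $\supp\zeta$, so there $v^\eps$ is smooth in $x$ and absolutely continuous in $t\in\bar I$. Put $z=v^\eps-v^\delta$. If $\Phi\in C^2(\R)$, $\Phi'(0)=0$ and $|\Phi''|\le1$, then for all $s,t\in\bar I$
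\[
\int_D\zeta\,\Phi(z(t))\,dx\le\int_D\zeta\,\Phi(z(s))\,dx+\int_{I\times D}|F^\eps-F^\delta|\,\big(\zeta|\nabla z|+|\nabla\zeta||z|\big).
\]
The last integral tends to zero as $\eps,\delta\to0$, by H\"older's inequality.

Take $\Phi(r)=\sqrt{1+r^2}-1\le|r|$ and average over $s\in I$. We obtain $\sup_t\int\zeta\,\Phi(z(t))\to0$, hence $\sup_t\int\zeta|z(t)|\to0$ by Jensen's inequality. So $v^\eps$ converges in $C(\bar I;L^1_{\rm loc}(D))$, which gives the representative. Identity \eqref{eq:green} holds for $v^\eps,F^\eps$ and passes to the limit. By continuity, $v^\eps(s)=\rho_\eps*v(s)$ for every $s\in\bar I$. If $v(s)\in L^2_{\rm loc}(D)$, the choice $\Phi(r)=r^2/2$ with this $s$ shows that $v^\eps$ is Cauchy in $C(\bar I;L^2_{\rm loc}(D))$.
\end{proof}

\subsection{Recovery of the equation and of the data}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a bounded open set $Q$ with $\bigcup_t\Omega(t)\subset\subset Q\subset Q_0$. By Assumption \ref{ass:data} and Poincar\'e's inequality, $\psi_t$ is bounded on $C_c^\infty((0,T)\times Q)$ for the norm $\|\nabla\phi\|_{L^p}$. The Hahn--Banach theorem gives $\psi_t=\dv G$ with $G\in L^{p'}((0,T)\times Q)^d$. Since $\psi(T/2)$ is continuous, Lemma \ref{lem:trace} shows that $\psi\in C([0,T];L^2_{\rm loc}(Q))$. In particular $\psi(0)\in L^2(\Omega(0))$. In view of Lemma \ref{lem:flat} we may define
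\[
a(z,\xi)=A(z+\psi,\xi+\nabla\psi)-G,\qquad
g=\begin{cases}u_0-\psi(0)&\text{on }\{0\}\times\Omega(0),\\ 0&\text{on the rest of }\Sigma.\end{cases}
\]
Then $g\in L^2(\Sigma)$, and $a$ is a Carath\'eodory map satisfying \eqref{eq:monotone} and, with new $c$ and $b$, also \eqref{eq:growth}. Writing $\eta=\xi+\nabla\psi$ and using Young's inequality, we find $m_1,m_2\in L^1(\Om)$ such that
\begin{align*}
a(z,\xi)\cdot\xi&\ge\alpha|\eta|^p-m-(c|\eta|^{p-1}+b)|\nabla\psi|-|G|\,(|\eta|+|\nabla\psi|)\\
&\ge\tfrac\alpha2|\eta|^p-m_1\ \ge\ 2^{-p}\alpha|\xi|^p-m_2 .
\end{align*}
So $a$ satisfies \eqref{eq:coercive} as well. Let $v\in\V$ be given by Proposition \ref{prop:model}, and set $u=v+\psi$. We check the four items of Definition \ref{def:solution}.

Item 1 follows from $v\in\V$ and \eqref{eq:growth}. The test functions of item 4 belong to $\T$, and adding \eqref{eq:model} to identity \eqref{eq:green} for $\psi$ and $G$ gives \eqref{eq:weak}. In particular $|\langle u_t,\phi\rangle|\le\|A(u,\nabla u)\|_{L^{p'}}\|\phi\|_\V$ for $\phi\in C_c^\infty(\Om)$, which is item 2.

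For item 3, apply Lemma \ref{lem:trace} to $v$ and $F=a(v,\nabla v)$ in a cylinder $(t_0,t_0+r)\times B_r(x_0)$ as in \eqref{eq:bottom}. Comparing \eqref{eq:green} with \eqref{eq:model} yields $v(t_0)=g$ a.e.\ in $B_r(x_0)$. As $g\in L^2(\Sigma)$, this trace is attained in $L^2_{\rm loc}$. Hence $u=\psi+g$ a.e.\ on $\Sigma$. By Lemma \ref{lem:flat} and the definition of $g$, this is item 3.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACE} W. Arendt, I. Chalendar, R. Eymard, \emph{Lions' representation theorem and applications}, arXiv:2204.04414.

\bibitem{Barbu} V. Barbu, \emph{Nonlinear Differential Equations of Monotone Types in Banach Spaces}, Springer, New York, 2010.

\bibitem{BDSS} V. B\"ogelein, F. Duzaar, C. Scheven, T. Singer, \emph{Existence of variational solutions in noncylindrical domains}, SIAM J. Math. Anal. 50 (2018), 3007--3057.

\bibitem{BK} H. F. Bohnenblust, S. Karlin, \emph{On a theorem of Ville}, in: Contributions to the Theory of Games, Ann. of Math. Studies 24, Princeton University Press, 1950, 155--160.

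\bibitem{Browder} F. E. Browder, \emph{Nonlinear maximal monotone operators in Banach space}, Math. Ann. 175 (1968), 89--113.

\bibitem{CNO} J. Calvo, M. Novaga, G. Orlandi, \emph{Parabolic equations in time dependent domains}, J. Evol. Equ. 17 (2017), 781--804; arXiv:1505.01313.

\bibitem{GS} U. Gianazza, G. Savar\'e, \emph{Abstract evolution equations on variable domains: an approach by minimizing movements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 23 (1996), 149--178.

\bibitem{KC} T. Kim, D. Cao, \emph{Existence of solution to parabolic equations with mixed boundary condition on non-cylindrical domain}, arXiv:1611.06675.

\bibitem{KK} E. Knobloch, R. Krechetnikov, \emph{Problems on time-varying domains: formulation, dynamics, and challenges}, Acta Appl. Math. 137 (2015), 123--157.

\bibitem{Lions57} J.-L. Lions, \emph{Sur les probl\`emes mixtes pour certains syst\`emes paraboliques dans des ouverts non cylindriques}, Ann. Inst. Fourier 7 (1957), 143--182.

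\bibitem{LionsBook} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{Paronetto} F. Paronetto, \emph{An existence result for evolution equations in non-cylindrical domains}, NoDEA Nonlinear Differential Equations Appl. 20 (2013), 1723--1740.

\bibitem{Phillips} R. S. Phillips, \emph{Dissipative operators and hyperbolic systems of partial differential equations}, Trans. Amer. Math. Soc. 90 (1959), 193--254.

\bibitem{Rockafellar} R. T. Rockafellar, \emph{On the maximality of sums of nonlinear monotone operators}, Trans. Amer. Math. Soc. 149 (1970), 75--88.

\bibitem{SSSS} L. Sch\"atzler, C. Scheven, J. Siltakoski, C. Stanko, \emph{Existence of variational solutions to doubly nonlinear systems in general noncylindrical domains}, arXiv:2506.09617.

\bibitem{Simon} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. (4) 146 (1987), 65--96.

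\end{thebibliography}

\end{document}
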